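\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\kg}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\Rg}{\mathfrak{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Qs}{\mathcal{Q}_{\mathrm{spin}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\hcl}{\widehat{\mathbf{c}}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

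\begin{document}

\title{Spin-quantization commutes with reduction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paradan's theorem that quantization commutes with
reduction in the presence of the metaplectic correction. It uses a single
deformed Dirac operator, equivariant for the maximal torus only, and no index
theory of transversally elliptic operators.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Consider a compact connected symplectic manifold $(M,\omega)$ with a Hamiltonian
action of a compact connected Lie group $K$, and let $\Phi$ be the moment map.
A \emph{Spin-prequantization} of $M$ is an equivariant $\mathrm{Spin}^c$
structure whose determinant is a Kostant--Souriau line bundle for
$(2\omega,2\Phi)$. The equivariant index of its Dirac operator, for the
symplectic orientation, is the \emph{Spin-quantization}
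$$
\Qs^K(M)\in R(K).
$$
When half-forms exist on $M$, this is geometric quantization with the
metaplectic correction.

Without the correction, the multiplicities of the quantization are the
Riemann--Roch numbers of the reduced spaces. This was conjectured by
Guillemin--Sternberg \cite{GS} and proved by Meinrenken \cite{M} and
Meinrenken--Sjamaar \cite{MS}; see also \cite{TZ,P01}. With the correction,
circle actions were treated in \cite{CKT}, actions with abelian infinitesimal
stabilizers in \cite{P03}, and the general case by Paradan in \cite{P12}.
Paradan--Vergne \cite{PV} then extended the result to all compact
$\mathrm{Spin}^c$ manifolds, and Hochs--Song \cite{HS}, building on \cite{PV},
to proper moment maps. The proofs in \cite{P12,PV} multiply $M$ by a coadjoint
orbit, apply non-abelian localization for transversally elliptic symbols, and
evaluate the remaining term through induction formulas. Our purpose is to prove
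the theorem of \cite{P12} without any of these tools.

The statement involves a shift. Let $\Delta=\Phi(M)\cap\tg^*_+$ be the Kirwan
polytope, and let $\sigma$ be the smallest open face of the Weyl chamber
$\tg^*_+$ whose closure contains $\Delta$. Write $\rho$ for the half sum of the
positive roots, and $\rho_\sigma$ for the half sum of those orthogonal to
$\sigma$. To a dominant weight $\mu\in\overline\sigma$ one attaches the reduced
space
$$
M_\mu^\sigma=\Phi^{-1}(\mu+\rho-\rho_\sigma)/K_\sigma .
$$
It may be singular, and its quantization $\Qs(M^\sigma_\mu)\in\mathbb Z$ is
defined by moving to a nearby regular level (Section \ref{sec:reduced}).

\begin{theo}[Paradan \cite{P12}]\label{theo:intro}
For every compact connected Spin-prequantized Hamiltonian $K$-manifold $M$,
$$
\Qs^K(M)=\sum_{\mu\in\widehat K\cap\overline\sigma}\Qs(M_\mu^\sigma)\,V^K_\mu .
$$
\end{theo}

Here is the outline of our proof. By Weyl's formula, the multiplicity of
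$V_\mu^K$ is the index of a twisted Dirac operator $D$ on sections invariant
under the maximal torus $T$. We deform $D$ by means of a map $\Psi:M\to\kg$,
which is essentially $\Phi-(\mu+\rho)$. Its component in $\tg$ acts through a
vector field, and its component in $\tg^\perp$ acts on the twisting bundle. An
integration by parts and an inequality on roots show that the low eigensections
concentrate on the level $\mu+\rho-\rho_\sigma$ of $\Phi$. Near that level we
add $\rho_\sigma$ to $\Psi$, which costs nothing because $\rho_\sigma$ acts
trivially on $\Phi^{-1}(\sigma)$. The deformed operator then becomes exactly the
sum of a Dirac operator of the reduced space and a harmonic oscillator. All
faces $\sigma$, and singular as well as regular levels, are treated at once. We
quote only Weyl's formula, the symplectic cross-section theorems, and textbook
facts on almost complex structures and elliptic operators.

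Several of the ideas come from earlier work. The deformation by a vector field,
and its control by a harmonic oscillator estimate, are due to Tian--Zhang
\cite{TZ}. Section \ref{sec:end} is an elementary case of the localization
method of Bismut--Lebeau \cite{BL}. The use of the Weyl denominator to pass to
$T$ and to localize on $\Phi^{-1}(\tg^*)$ appears in Szenes--Vergne \cite{SV}.
The closest work in method is that of Loizides--Song \cite{LS1,LS2}, who combine
the Bott element of $\kg/\tg$ with a Witten deformation in the setting of loop
groups, and express the local terms by transversally elliptic indices. Our
function $h$ is a torus version of the vanishing criterion of \cite{P03}, and
Lemma \ref{lem:roots} is the counterpart of the inequalities in
\cite[Section 4]{P12} and \cite{PV2}. What we add is a choice of deformation
that reduces the whole theorem to one estimate and one explicit model.

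\bigskip

{\bf Notations.} An invariant scalar product $(\cdot,\cdot)$ identifies the Lie
algebra $\kg$ with $\kg^*$, and $\tg$ with $\tg^*$. On the $T$-module $\C_\mu$,
the element $\exp X$ acts by $e^{i(\mu,X)}$. The set of dominant weights is
$\widehat K$, and $V^K_\mu$ has highest weight $\mu$. Let $\Rg^+$ be the set of
positive roots. For $\xi\in\tg$, let $\Rg_\xi^+$ be the set of those orthogonal
to $\xi$, $\rho_\xi$ their half sum, and $K_\xi$ the stabilizer of $\xi$. When
$\xi$ lies in the open face $\tau$ we write $\Rg^+_\tau,\rho_\tau,K_\tau$.
Recall that $\rho_\tau\perp\tau$ and $\rho-\rho_\tau\in\tau$.

We give $\rg=\tg^\perp$ the $T$-invariant complex structure $J$ whose weights
are the positive roots, and $\overline\rg$ is the conjugate space. We have
$\rg=\rg_\sigma\oplus\qg$, with $\rg_\sigma=\rg\cap\kg_\sigma$ and
$\qg=\kg_\sigma^\perp$. If $\beta\in\tg$ acts by a skew map on a Euclidean space
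$N$, then $\Tr_\beta|N|$ is half the sum of the moduli of its complex
eigenvalues. For instance $\Tr_\beta|\rg|=\sum_{\alpha\in\Rg^+}|(\alpha,\beta)|$.
Exterior algebras are complex and graded by parity, and tensor products are
graded.

\section{Spin-quantization of $M$ and of its reduced spaces}

For $X\in\kg$ we put $X_M(x)=\frac{d}{ds}\big|_{s=0}e^{-sX}x$, and $\Lcal(X)$
denotes the infinitesimal action on sections of equivariant bundles. The moment
map satisfies $\iota(X_M)\omega=-d(\Phi,X)$. A Kostant--Souriau bundle for
$(2\omega,2\Phi)$ has an invariant connection of curvature $-2i\omega$ with
$\Lcal(X)-\nabla_{X_M}=2i(\Phi,X)$.

\subsection{Spin-quantization: definitions}\label{sec:def}

Take a $T$-invariant almost complex structure $J$ tamed by $\omega$, an invariant
Hermitian metric on $(\T M,J)$, and a graded $T$-equivariant Hermitian bundle
$W$. Tangent vectors act on $\ext\T M\otimes W$ by $\cl(v)=v\wedge\,-\,\iota(v)$,
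so that $\cl(v)^2=-|v|^2$. If $e$ belongs to a unitary basis, then
\begin{equation}\label{eq:sign}
i\,\cl(e)\cl(Je)=\begin{cases}+1&\text{on the monomials not containing }e,\\
-1&\text{on the monomials containing }e.\end{cases}
\end{equation}
By a \emph{Dirac operator} we mean any odd, symmetric, $T$-invariant first order
operator $D$ on this bundle with $[D,f]=\cl(df)$ for all functions $f$. Its
index $RR^T(M,W)\in R(T)$ does not depend on $J$, on the metrics or on $D$.
Indeed, the Cayley transform identifies the tame structures with the sections of
a bundle of convex sets \cite{A}, so any two choices are homotopic. For the same
reason, such data given near a compact invariant subset can be extended to $M$
by a partition of unity, after shrinking the neighbourhood.

Two spinor bundles differ by a line bundle. So, if $J$ is $K$-invariant and
compatible with $\omega$, the spinor bundle of the Spin-prequantization is
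$\ext\T M\otimes\tilde L$ for an equivariant line bundle $\tilde L$, and its
determinant is $\tilde L^2\otimes\det\T M$. The restriction of $\Qs^K(M)$ to $T$
is $RR^T(M,\tilde L)$.

We use the prequantum condition in the following form. Let $\beta\in\tg$ with
$\beta_M(x)=0$, and let $ia_1,\dots,ia_n$ be the eigenvalues of $\beta$ on
$(\T_xM,J)$; they are the same for all tame $J$. Then
\begin{equation}\label{eq:weight}
\tfrac1i\beta\ \text{ acts on }\tilde L_x\text{ by }\
(\Phi(x),\beta)-\tfrac12\textstyle\sum_j a_j .
\end{equation}

\subsection{Symplectic cross-sections}\label{sec:cross}

For a face $\tau$, the set
$U_\tau=K_\tau\cdot\bigcup_{\tau\subset\overline{\tau'}}\tau'$ is open in
$\kg_\tau$. The following facts are proved in \cite[Section 3]{LMTW}.
\begin{itemize}
\item[a)] $Y_\tau=\Phi^{-1}(U_\tau)$ is a $K_\tau$-invariant symplectic
submanifold, and $K\times_{K_\tau}Y_\tau$ is an open subset of $M$. For
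$x\in Y_\tau$ the sum $\T_xM=\T_xY_\tau\oplus\kg_\tau^\perp\cdot x$ is
$\omega$-orthogonal.
\item[b)] $Y:=Y_\sigma$ is equal to $\Phi^{-1}(\sigma)$ and is connected. The
set $K\cdot Y$ is dense in $M$, and $\Phi(Y)$ is dense in $\Delta$.
\end{itemize}
For $x\in Y$, $\xi=\Phi(x)$ and $0\neq X\in\qg$ we have $d\Phi(X_M)=[\xi,X]$ and
$\omega(X_M,(JX)_M)=([\xi,X],JX)>0$ at $x$. Hence:
\begin{itemize}
\item[c)] The complex structure of $\qg$, carried over to $\qg\cdot x$, is
compatible with $\omega$, and $d\Phi:\qg\cdot x\to\qg$ is a complex isomorphism.
\end{itemize}

Let $\ag\subset\tg$ be the direction of the affine span of $\Delta$. By b), an
element $X\in\tg$ acts trivially on $Y$ if and only if $X\perp\ag$. Such
elements form the Lie algebra $\tg_0$ of a subtorus $T_0$. Note that
$\rho_\sigma\in\tg_0$.

\subsection{Spin-quantization of the reduced spaces}\label{sec:reduced}

From now on we fix $\mu\in\widehat K$ and put
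$$
\lambda=\mu+\rho,\qquad b=\lambda-\rho_\sigma .
$$
We call $\mu$ \emph{relevant} if $\mu\in\overline\sigma$ and $b\in\Delta$. In
that case $b\in\sigma$ and $\Phi(Y)\subset b+\ag$. By \eqref{eq:weight}, a) and
c), an element $X\in\tg_0$ acts on $\tilde L|_Y$ with weight
$(b,X)-(\rho-\rho_\sigma,X)=(\mu,X)$. So $T_0$ acts trivially on
$\tilde L|_Y\otimes\C_{-\mu}$.

Let $\eps\in\ag$ be small, and such that $b+\eps$ is a regular value of
$\Phi:Y\to b+\ag$. The torus $T/T_0$ acts locally freely on the compact,
possibly empty, manifold
$$
P=\Phi^{-1}(b+\eps).
$$
The quotient is a symplectic orbifold $M^\sigma_{\mu+\eps}$, which carries the
line bundle $\tilde\Lcal_{\mu+\eps}=(\tilde L|_P\otimes\C_{-\mu})/T$. Choose an
invariant subbundle $H\subset\T P$ complementary to the orbits, and an invariant
complex structure on $H$ compatible with $\omega$. The Riemann--Roch number
$RR(M^\sigma_{\mu+\eps},\tilde\Lcal_{\mu+\eps})$ is the index of a Dirac
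operator of the orbifold. Such an operator acts on the $T$-invariant sections of
$\ext H\otimes\tilde L|_P\otimes\C_{-\mu}$.

\begin{defi}[\cite{P12}]\label{def:red}
Let $\mu\in\widehat K\cap\overline\sigma$. If $\mu$ is relevant,
$\Qs(M_\mu^\sigma)$ is the number
$RR(M^\sigma_{\mu+\eps},\tilde\Lcal_{\mu+\eps})$, for $\eps$ as above. Otherwise
it is $0$.
\end{defi}

That this number is independent of $\eps$ is part of what we prove.

\section{Spin-quantization commutes with reduction}

Denote by $\mm_\mu$ the multiplicity of $V_\mu^K$ in $\Qs^K(M)$. The next
statement justifies Definition \ref{def:red} and gives Theorem \ref{theo:intro}.

\begin{theo}\label{theo:main}
If $\mu$ is not relevant, then $\mm_\mu=0$. If $\mu$ is relevant, then
$\mm_\mu=RR(M^\sigma_{\mu+\eps},\tilde\Lcal_{\mu+\eps})$ for every small enough
$\eps\in\ag$ such that $b+\eps$ is a regular value of $\Phi:Y\to b+\ag$.
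\end{theo}

In Section \ref{sec:torus} we write $\mm_\mu$ as the index of a deformed
$T$-invariant operator. In Section \ref{sec:estimate} we prove the estimate that
localizes this index.

\subsection{Passing to the maximal torus}\label{sec:torus}

The graded character of $\ext\overline\rg$ is
$\prod_{\alpha\in\Rg^+}(1-e^{-\alpha})$. By Weyl's formula, the coefficient of
$e^\mu$ in $V^K_{\mu'}\otimes\ext\overline\rg$ is $1$ if $\mu'=\mu$, and $0$
otherwise. Therefore $\mm_\mu$ is the index, on $T$-invariant sections, of any
Dirac operator $D$ on
$$
\Ecal=\ext\T M\otimes W,\qquad W=\tilde L\otimes\C_{-\mu}\otimes\ext\overline\rg .
$$
A vector $z\in\rg$ acts on $\ext\overline\rg$ by $\hcl(z)=z\wedge\,+\,\iota(z)$.
On $\Ecal$ this operator is odd and self-adjoint, has square $|z|^2$, and
anticommutes with every $\cl(v)$.

Let $\Psi:M\to\kg$ be a $T$-equivariant map, with components $\psi$ in $\tg$ and
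$\theta$ in $\rg$. Let $\kappa$ be the vector field $\kappa(x)=\psi(x)_M(x)$.
For $t\geq1$ we put
\begin{equation}\label{eq:Dt}
D_t=D-it^3\,\cl(\kappa)+t^2\,\hcl(\theta).
\end{equation}
This is again a Dirac operator, so its index on invariant sections is $\mm_\mu$.
The exponents are chosen so that the square of the last term is large compared
with $t^3$, while its derivative is small compared with $t^3$.

\subsection{Localization of the index}\label{sec:estimate}

On the closed set $Z=\{\kappa=0,\ \theta=0\}$ we define
\begin{equation}\label{eq:h}
h(x)=(\Phi(x)-\lambda,\beta)+\tfrac12\Tr_\beta|\T_xM|-\tfrac12\Tr_\beta|\rg|,
\qquad\beta=\psi(x).
\end{equation}
It depends on $\Psi$, but not on $J$, on the metrics or on $D$.

\begin{prop}\label{prop:estimate}
Let $F\subset M$ be a compact set such that $h>0$ on $F\cap Z$. There is $C>0$
such that, for $t$ large, every invariant section $s$ supported in $F$ satisfies
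$$
\|D_ts\|^2\geq C\,t^3\|s\|^2 .
$$
\end{prop}

\begin{proof}
Write $\psi=\sum\psi_kX_k$ in a basis of $\tg$, and let $\{\cdot,\cdot\}$ be the
anticommutator. Comparing principal symbols, we see that
$\{D,\hcl(\theta)\}$ and
$$
G=\{D,-i\cl(\kappa)\}-2i\textstyle\sum_k\psi_k\Lcal(X_k)
$$
are of order zero; both are symmetric. On invariant sections we have
\begin{equation}\label{eq:square}
D_t^2=D^2+t^6|\kappa|^2+t^4|\theta|^2+t^3G+t^2\{D,\hcl(\theta)\}.
\end{equation}

Let $x\in Z$ and $\beta=\psi(x)$. Let $A\in\mathrm{End}(\T_xM)$ be the
linearization of $\kappa$ at $x$, and $\|A\|_1$ the sum of its singular values.
We first show that
\begin{equation}\label{eq:pointwise}
G_x+\|A\|_1\geq 2h(x).
\end{equation}
Expanding $\kappa$ in a local orthonormal frame $(v_j)$ gives
$$
G_x=-2i\,\beta|_{\Ecal_x}-i\textstyle\sum_j\cl(v_j)\cl(Av_j).
$$
We have $A=A_1+A_2$, with $A_1=-\beta|_{\T_xM}$ and
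$A_2=\sum_k d\psi_k\otimes(X_k)_M$. The forms $d\psi_k$ and the fields $(X_k)_M$
are $T$-invariant, so $A_2$ preserves $\ker A_1$ and vanishes on its orthogonal
complement. With the $a_j$ of \eqref{eq:weight}, it follows that
$\|A\|_1=2\sum|a_j|+\|A_2\|_1$. By the singular value decomposition, the
contribution of $A_2$ to $G_x$ has norm at most $\|A_2\|_1$.

The rest of $G_x$ is $-2i\beta|_{\Ecal_x}+2i\sum a_j\cl(e_j)\cl(Je_j)$, where
$(e_j)$ is a unitary eigenbasis of $\T_xM$ for $\beta$. Let $w\in W_x$ satisfy
$\beta w=i\ell w$. By \eqref{eq:sign}, this operator multiplies
$(\bigwedge_{j\in I}e_j)\otimes w$ by
$$
2\ell+2\textstyle\sum_{j\notin I}a_j\ \geq\ 2\ell+\sum_j a_j-\sum_j|a_j| .
$$
The lowest weight of $\beta$ on $\ext\overline\rg$ is
$-(\rho,\beta)-\frac12\Tr_\beta|\rg|$. So \eqref{eq:weight} gives
$2\ell+\sum a_j\geq2(\Phi(x)-\lambda,\beta)-\Tr_\beta|\rg|$. Adding these bounds,
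and using $\sum|a_j|=\Tr_\beta|\T_xM|$, we obtain \eqref{eq:pointwise}.

Now $\|A\|_1$ is the supremum of $\mathrm{tr}(SA)$ over the endomorphisms $S$ of
operator norm $\|S\|<1$. So at each $x\in F\cap Z$ there is an $S$ with
$\|S\|<1$ and $G_x+\mathrm{tr}(SA)>0$. Both conditions are open, and convex in
$S$. Moreover $\mathrm{div}(S\kappa)=\mathrm{tr}(SA)$ at a zero of $\kappa$. A
partition of unity therefore gives a smooth section $S$ of $\mathrm{End}(\T M)$
with $\|S\|<1$ on $M$ and
$$
G+\mathrm{div}(S\kappa)>0\quad\text{on }F\cap Z .
$$

By the Weitzenb\"ock formula \cite[Proposition 2.5]{BGV}, there is a Hermitian
connection $\nabla$ on $\Ecal$ such that $D^2-\nabla^*\nabla$ has order zero.
Expanding $\|\nabla s+t^3(S\kappa)^\flat\otimes s\|^2\geq0$ and integrating by
parts, we get
$$
\|\nabla s\|^2\geq\int_M\big(t^3\,\mathrm{div}(S\kappa)-t^6|S\kappa|^2\big)|s|^2 .
$$
Together with \eqref{eq:square}, this gives
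$\|D_ts\|^2\geq\int_M\langle B_ts,s\rangle$, where
$$
B_t=t^3\big(G+\mathrm{div}(S\kappa)\big)+t^6\big(|\kappa|^2-|S\kappa|^2\big)
+t^4|\theta|^2-C_0t^2
$$
for some constant $C_0$. The second and third terms are nonnegative. On a
neighbourhood of $F\cap Z$, the first term is at least a positive multiple of
$t^3$. On the rest of $F$, which is compact, the second and third terms add up
to at least a positive multiple of $t^4$. Hence $B_t\geq Ct^3$ on $F$ for $t$
large.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

If $\mu$ is not relevant we put $P=\emptyset$. Let $\pr$ be the orthogonal
projection of $\kg$ onto $\ag\oplus\qg$. The geometric content of the theorem is
the following.

\begin{prop}\label{prop:Psi}
For $\eps$ small enough, there is a $T$-equivariant map $\Psi:M\to\kg$ such that
\begin{itemize}
\item $h>0$ on $Z\setminus P$,
\item $\Psi=\pr(\Phi-b-\eps)$ in a neighbourhood of $P$.
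\end{itemize}
\end{prop}

When $P$ is empty this finishes the proof: Proposition \ref{prop:estimate} with
$F=M$ shows that $D_t$ has no invariant kernel for $t$ large, so $\mm_\mu=0$.
For nonempty $P$, we describe $D_t$ near $P$ in Section \ref{sec:model} and
conclude in Section \ref{sec:end}.

\subsection{Proof of Proposition \ref{prop:Psi}}

Suppose that $\xi=\Phi(x)$ lies in $\tg$, and that $\beta\in\tg$ satisfies
$\beta_M(x)=0$. Since $\kg_x\subset\kg_\xi$, the space $\kg_\xi^\perp$ injects
into $\T_xM$, compatibly with the action of $\beta$. Let $N_x$ be the quotient;
it is $\T_xY_\tau$ if $\xi$ belongs to the face $\tau$. The right-hand side of
\eqref{eq:h} is then equal to
\begin{equation}\label{eq:h2}
(\xi-\lambda,\beta)+\tfrac12\Tr_\beta|N_x|
-\tfrac12\sum_{\alpha\in\Rg_\xi^+}|(\alpha,\beta)| .
\end{equation}

\begin{lem}\label{lem:roots}
If $\beta=\xi-\lambda$, then \eqref{eq:h2} is strictly positive, unless
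$\mu\in\overline\sigma$ and $\xi=b$.
\end{lem}

\begin{proof}
Put $\nu=\lambda-\xi-\rho_\xi$. For $\alpha\in\Rg_\xi^+$ we have
$|(\alpha,\beta)|=(\alpha,\lambda-\xi)$. So \eqref{eq:h2} equals
$$
|\nu|^2+(\nu,\rho_\xi)+\tfrac12\Tr_\beta|N_x| .
$$
If $\alpha$ is a simple root of the system $\Rg_\xi^+$, with coroot
$\alpha^\vee$, then
\begin{equation}\label{eq:nu}
(\nu,\alpha^\vee)=(\mu,\alpha^\vee)+\big((\rho,\alpha^\vee)-1\big)\geq0 .
\end{equation}
Hence $(\nu,\rho_\xi)\geq0$, and the three terms above are nonnegative.

Suppose that they all vanish. By \eqref{eq:nu}, each simple root of $\Rg_\xi^+$
is orthogonal to $\mu$ and satisfies $(\rho,\alpha^\vee)=1$, so it is simple in
$\Rg^+$. These simple roots define a face $\tau$ with $\Rg^+_\tau=\Rg^+_\xi$ and
$\mu\in\overline\tau$. Thus $\xi=\mu+\rho-\rho_\tau\in\tau$ and
$\beta=-\rho_\tau$. It remains to see that $\tau=\sigma$.

As $\xi\in\Delta$, we have $\tau\subset\overline\sigma$. Since $\rho_\tau$ acts
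trivially on $N_x=\T_xY_\tau$, it acts trivially on the connected component $Y'$
of $x$ in $Y_\tau$. So $(\Phi,\rho_\tau)$ is constant on $Y'$, equal to
$(\xi,\rho_\tau)=0$. The open set $K\cdot Y'$ meets the dense set $K\cdot Y$.
Moving by $K_\tau$, we find a point $x'\in Y'$ with $\Phi(x')\in\sigma$. Being
dominant and orthogonal to $\rho_\tau$, the vector $\Phi(x')$ is orthogonal to
$\Rg_\tau^+$. Hence $\sigma\subset\overline\tau$.
\end{proof}

If $\mu$ is not relevant, the lemma shows that $\Psi=\Phi-\lambda$ has the
required property. Suppose now that $\mu$ is relevant. Choose $\delta>0$ such
that the closed ball of radius $2\delta$ around $b$ in $\kg_\sigma$ lies in
$U_\sigma$. Its preimage under $\Phi$ is a compact subset $Y_\delta$ of $Y$. A
nonzero $X\in\ag$ acts nontrivially on the connected manifold $Y$, and hence on
$\T_xY$ at each of its fixed points $x$. By compactness there is $\delta'>0$
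such that
\begin{equation}\label{eq:gap}
\tfrac12\Tr_X|\T_xY|\geq\delta'|X|\qquad
\text{whenever }X\in\ag,\ x\in Y_\delta,\ X_M(x)=0 .
\end{equation}
We assume that $|\eps|<\min(\delta,\delta')$. Let $\chi:M\to[0,1]$ be a smooth
$T$-invariant function, equal to $1$ where $|\Phi-b|\leq\delta$ and to $0$ where
$|\Phi-b|\geq2\delta$. We set
$$
\Psi=(1-\chi)(\Phi-\lambda)+\chi\,\pr(\Phi-b-\eps).
$$
The second property in Proposition \ref{prop:Psi} is clear. To check the first,
let $x\in Z$, $\xi=\Phi(x)$ and $\beta=\psi(x)$.

If $\chi(x)=0$, then $\xi\in\tg$, $\beta=\xi-\lambda$ and $\xi\neq b$. So
$h(x)>0$ by Lemma \ref{lem:roots}.

Let $\chi=\chi(x)>0$. The maps $\Psi$ and $\Phi$ have the same component in
$\qg$, so $\xi\in\kg_\sigma$ and $x\in Y_\delta$. Then $\xi-b\in\ag$, and
$$
\beta=X-(1-\chi)\rho_\sigma,\qquad\text{where }X=\xi-b-\chi\eps\in\ag .
$$
As $\rho_\sigma$ acts trivially on $Y$, we have $X_M(x)=0$ and
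$\Tr_\beta|N_x|=\Tr_X|\T_xY|$. The first term of \eqref{eq:h2} is
$(\xi-b,X)+(1-\chi)|\rho_\sigma|^2$, and the last is
$-(1-\chi)|\rho_\sigma|^2$. By \eqref{eq:gap},
$$
h(x)=|X|^2+\chi(\eps,X)+\tfrac12\Tr_X|\T_xY|\geq|X|^2 .
$$
So $h(x)>0$ unless $X=0$. In that case $|\xi-b|\leq|\eps|<\delta$, whence
$\chi=1$ and $x\in P$. \qed

\subsection{The operator near $P$}\label{sec:model}

We now use our freedom to choose $J$, the metrics and $D$. Let $(X_k)$ be an
orthonormal basis of $\ag$, and put $f_k=(X_k)_M$. Along $P$, the $f_k$ span a
Lagrangian subbundle of the $\omega$-orthogonal of $H$ in $\T Y$. Complete them
to an invariant symplectic frame $(e_k,f_k)$ of that bundle, with
$\omega(e_k,f_l)=\delta_{kl}$. Then $d\Phi(e_k)=X_k$.

The subbundle $\Ncal_x=\mathrm{span}(e_k)\oplus\qg\cdot x$ is complementary to
$\T P$ in $\T M|_P$, and $d\Psi$ maps it isomorphically onto $\ag\oplus\qg$.
Choose an equivariant tubular retraction $\pi$ onto $P$ whose fibres are tangent
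to $\Ncal$. Then $(\pi,\Psi)$ identifies a neighbourhood of $P$ in $M$ with a
neighbourhood of $P\times\{0\}$ in the $T$-manifold
$$
\mathbf U=P\times\ag\times\qg .
$$
We write $(u,z)$ for a point of $\ag\times\qg$, and we identify $\tilde L$
equivariantly with $\pi^*(\tilde L|_P)$. In these coordinates
$\kappa=\sum u_kf_k$ and $\theta=z$, where $f_k$ is now the vector field
generated by $X_k$ on $\mathbf U$.

The tangent bundle of $\mathbf U$ is the direct sum of $H$, of the span of the
fields $\partial_{u_k}$ and $f_k$, and of $\qg$. We declare this sum orthogonal,
keep the Hermitian structures of $H$ and $\qg$, and make the fields
$\partial_{u_k}$, $f_k=J\partial_{u_k}$ orthonormal. The Riemannian measure is
then a product measure. By a) and c) of Section \ref{sec:cross}, this $J$ is
compatible with $\omega$ along $P$, hence tame near $P$. We get
$\Ecal=\pi^*\Fcal\otimes E$, with
$$
\Fcal=\ext H\otimes\tilde L|_P\otimes\C_{-\mu}\otimes\ext\overline{\rg}_\sigma,
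\qquad
E=\ext\ag_\C\otimes\ext\qg\otimes\ext\overline\qg .
$$

Let $D_H$ be an odd, symmetric, invariant first order operator on $\Fcal\to P$
with $[D_H,f]=\cl(df|_H)$. The element $\rho_\sigma\in\tg_0$ acts trivially on
$P$ and on the first three factors of $\Fcal$. On $\ext\overline\rg_\sigma$ its
kernel is $\ext^0$, because $(\alpha,\rho_\sigma)>0$ for
$\alpha\in\Rg^+_\sigma$. So the invariant sections of $\Fcal$ are those of
$\ext H\otimes\tilde L|_P\otimes\C_{-\mu}$, and on them $D_H$ is a Dirac
operator of the compact orbifold $M^\sigma_{\mu+\eps}$. Its kernel $\Hcal$
satisfies
\begin{equation}\label{eq:RR}
\dim\Hcal^+-\dim\Hcal^-=RR(M^\sigma_{\mu+\eps},\tilde\Lcal_{\mu+\eps}),
\end{equation}
and its nonzero eigenvalues have modulus at least $\eta$, for some
$\eta\in(0,1]$.

Let $y_1,\dots,y_d$ be the coordinates $u_k$ followed by real orthonormal
coordinates on the root planes of $\qg$, and write
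$\partial_j=\partial/\partial y_j$. Then
$$
D=D_H+\textstyle\sum_k\cl(f_k)\Lcal(X_k)+\sum_j\cl(\partial_j)\,\partial_j
$$
is a Dirac operator on $\mathbf U$. By Section \ref{sec:def}, we may assume that
$J$, the metrics and the operator $D$ on $M$ agree with these on an invariant
neighbourhood $U$ of $P$. On invariant sections the middle sum vanishes, and
\eqref{eq:Dt} becomes
$$
D_t=D_H+O_t,\qquad
O_t=\textstyle\sum_j\big(\cl(\partial_j)\,\partial_j+t_j\,y_j\gamma_j\big).
$$
Here $(t_j,\gamma_j)$ is $(t^3,-i\cl(J\partial_j))$ for a coordinate on $\ag$,
and $(t^2,\hcl(\partial_j))$ for a coordinate on $\qg$. The operator $O_t$ acts
on functions $\ag\times\qg\to E$, and it anticommutes with $D_H$.

\begin{lem}\label{lem:osc}
The $L^2$-kernel of $O_t$ is spanned by an even $T$-invariant unit vector $g_t$,
which is the product of $\exp(-\frac12\sum t_jy_j^2)$ by a vector of $E$. The
other eigenvalues of $O_t^2$ are at least $2t^2$.
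\end{lem}

\begin{proof}
The $2d$ operators $\cl(\partial_j),\gamma_j$ anticommute with each other, and
$\gamma_j^2=1$. So
$$
O_t^2=\textstyle\sum_j\big(-\partial_j^2+t_j^2y_j^2+t_jI_j\big),\qquad
I_j=\cl(\partial_j)\gamma_j ,
$$
where the $I_j$ are commuting self-adjoint involutions. Conjugation by
$\gamma_j$ changes the sign of $I_j$ only, and $\dim E=2^d$. Hence the joint
eigenspaces are lines. The spectrum of $-\partial_j^2+t_j^2y_j^2$ is
$\{t_j,3t_j,\dots\}$. So it suffices to show that the line on which all $I_j$
equal $-1$ is even and of weight zero.

This can be checked factor by factor. In $\ext\ag_\C$ the line is $\ext^0$, by
\eqref{eq:sign}. In the factor $\ext\C_\alpha\otimes\ext\C_{-\alpha}$ attached
to a root of $\qg$, it is the lowest eigenspace of the sum of the two
corresponding $I_j$. That sum is even and $T$-invariant, so the line is
homogeneous and $T$-stable. The only odd $T$-stable lines are $\C_\alpha$ and
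$\C_{-\alpha}$, and each of the two $I_j$ exchanges them. So our line lies in
the even part, where $T$ acts trivially.
\end{proof}

Put $\Hcal_t=\Hcal\otimes g_t$. This space is annihilated by $D_t$ on
$\mathbf U$, and $\dim\Hcal_t^\pm=\dim\Hcal^\pm$. A compactly supported
invariant section $s$ on $\mathbf U$ can be written $s=s_0\otimes g_t+s_1$,
where $s_0$ is an invariant section of $\Fcal$ and $s_1$ is orthogonal to $g_t$
on each fibre of $\pi$. Then
$$
\|D_ts\|^2=\|D_Hs\|^2+\|O_ts\|^2\geq\|D_Hs_0\|^2+2t^2\|s_1\|^2 .
$$
In particular,
\begin{equation}\label{eq:modelgap}
\|D_ts\|\geq\eta\|s\|\qquad\text{if }s\perp\Hcal_t .
\end{equation}

\subsection{Computation of the multiplicities}\label{sec:end}

Let $\Kcal_t$ be the space of invariant sections on $M$ spanned by the
eigensections of $D_t^2$ with eigenvalue at most $\eta^2/4$. Since $D_t$
exchanges the even and odd eigensections of each nonzero eigenvalue,
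$$
\mm_\mu=\dim\Kcal_t^+-\dim\Kcal_t^- .
$$
In view of \eqref{eq:RR}, we only have to show that
$\dim\Kcal_t^\pm=\dim\Hcal_t^\pm$ for $t$ large.

Choose invariant functions $\phi,\phi_0:M\to[0,1]$ with compact support in $U$,
such that $\phi_0=1$ near $P$, and $\phi=1$ near the support of $\phi_0$. Below,
$o(1)$ refers to $t\to\infty$ and is uniform in $s$.

Let $s\in\Hcal_t$. Then $D_t(\phi s)=\cl(d\phi)s$, and the Gaussian $g_t$
concentrates at the origin. So $\|\phi s\|=(1-o(1))\|s\|$ and
$\|D_t(\phi s)\|=o(1)\|s\|$. The min-max principle gives
$\dim\Kcal_t^\pm\geq\dim\Hcal_t^\pm$.

Conversely, let $s\in\Kcal_t$. The support of $1-\phi_0$ is disjoint from $P$.
By Propositions \ref{prop:Psi} and \ref{prop:estimate},
$$
C\,t^3\|(1-\phi_0)s\|^2\leq\|D_t((1-\phi_0)s)\|^2
\leq\big(\tfrac\eta2+\sup|d\phi_0|\big)^2\|s\|^2 .
$$
As $\phi_0$ vanishes on the supports of $1-\phi$ and of $d\phi$, it follows that
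$$
\|\phi s\|=(1-o(1))\|s\|,\qquad
\|D_t(\phi s)\|\leq\big(\tfrac\eta2+o(1)\big)\|s\| .
$$
By \eqref{eq:modelgap}, for $t$ large $\phi s$ cannot be orthogonal to $\Hcal_t$
unless $s=0$. The map sending $s$ to the orthogonal projection of $\phi s$ on
$\Hcal_t$ is thus injective on $\Kcal_t$, and it preserves parity. Hence
$\dim\Kcal_t^\pm\leq\dim\Hcal_t^\pm$. This proves Theorem \ref{theo:main}, and
with it Theorem \ref{theo:intro}. \qed

\begin{thebibliography}{99}

\bibitem{A} M. Audin, \emph{Symplectic and almost complex manifolds}, in
Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac
operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem{BL} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen
metrics}, Publ. Math. IH\'ES 74 (1991).

\bibitem{CKT} A. Cannas da Silva, Y. Karshon and S. Tolman, \emph{Quantization of
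presymplectic manifolds and circle actions}, Trans. Amer. Math. Soc. 352 (2000),
525--552.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization and
multiplicities of group representations}, Invent. Math. 67 (1982), 515--538.

\bibitem{HS} P. Hochs and Y. Song, \emph{Equivariant indices of
$\mathrm{Spin}^c$-Dirac operators for proper moment maps}, Duke Math. J. 166
(2017); arXiv:1503.00801.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward,
\emph{Non-abelian convexity by symplectic cuts}, Topology 37 (1998), 245--259.

\bibitem{LS1} Y. Loizides and Y. Song, \emph{Quantization of Hamiltonian loop
group spaces}, arXiv:1804.00110.

\bibitem{LS2} Y. Loizides and Y. Song, \emph{Norm-square localization and the
quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.

\bibitem{M} E. Meinrenken, \emph{Symplectic surgery and the
$\mathrm{Spin}^c$-Dirac operator}, Adv. Math. 134 (1998), 240--277.

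\bibitem{MS} E. Meinrenken and R. Sjamaar, \emph{Singular reduction and
quantization}, Topology 38 (1999), 699--762.

\bibitem{P01} P.-E. Paradan, \emph{Localization of the Riemann--Roch character},
J. Funct. Anal. 187 (2001), 442--509.

\bibitem{P03} P.-E. Paradan, \emph{$\mathrm{Spin}^c$-quantization and the
$K$-multiplicities of the discrete series}, Ann. Sci. \'Ecole Norm. Sup. 36
(2003), 805--845.

\bibitem{P12} P.-E. Paradan, \emph{Spin-quantization commutes with reduction},
J. Symplectic Geom. 10 (2012), 389--422; arXiv:0911.1067.

\bibitem{PV} P.-E. Paradan and M. Vergne, \emph{Equivariant Dirac operators and
differentiable geometric invariant theory}, Acta Math. 218 (2017);
arXiv:1411.7772.

\bibitem{PV2} P.-E. Paradan and M. Vergne, \emph{Admissible coadjoint orbits for
compact Lie groups}, arXiv:1512.02367.

\bibitem{SV} A. Szenes and M. Vergne, \emph{$[Q,R]=0$ and Kostant partition
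functions}, arXiv:1006.4149.

\bibitem{TZ} Y. Tian and W. Zhang, \emph{An analytic proof of the geometric
quantization conjecture of Guillemin--Sternberg}, Invent. Math. 132 (1998),
229--259.

\end{thebibliography}

\end{document}
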